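# Leading logarithms in the radiation-driven evolution of nonequatorial orbits around a Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational radiation reaction changes the inclination $\iota$ of an orbit around a spinning black hole. Ryan found the rate to leading order in the spin and in the orbital speed $v$, for any eccentricity $e$. For generic orbits the post-Newtonian (PN) series has since reached 6PN order, as an expansion through $e^{16}$. Here three infinite sequences of its terms are derived with no expansion in $e$ or $\iota$. For every $k\ge0$ we obtain the coefficient of $v^{6k+3}\ln^k v$, the spin-linear coefficient of $v^{6k+6}\ln^k v$, and the horizon's contribution at order $v^{6k+5}\ln^k v$. The first and third hold for any subextremal spin. Ryan's formula is the $k=0$ member of the first, and its 7.5PN member is an explicit polynomial of degree 12 in $e$. The spin-orbit sequences for the energy and angular momentum are also given. Every term of the horizon sequence drives the orbit toward alignment with the spin.

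## I. INTRODUCTION

Compact bodies that fall into massive black holes are among the principal targets of LISA. Their orbits are expected to be eccentric and inclined, so templates for these signals must follow all three constants of motion through a long inspiral. At large separations the required rates of change are most conveniently supplied by PN series.

Ryan [1] computed these rates for arbitrary eccentricity, to leading order in the spin. He also argued that circular orbits stay circular, as did Kennefick and Ori [2]. The fully relativistic rates were later reduced to sums over Teukolsky modes [3,4], which have been expanded to increasing order [5]. The present limits are:

- 6PN and $e^{16}$ for generic orbits [6];
- 12PN for inclined circular orbits [7];
- 10PN and $e^{20}$ for the fluxes to infinity from equatorial orbits [8].

For a nonspinning hole, some terms are known at all orders. The leading logarithms exponentiate [9,10], and Munna and Evans [11] expressed them through the spectrum of the Newtonian quadrupole. A similar link for horizon fluxes was suggested in Ref. [12]. The spin dependence of the exponent is also known [13,14]. We build on these ideas, but they do not by themselves give the change of inclination. That rate vanishes without spin, and it depends on the uneven precession of the orbital plane, which mixes different harmonics of the orbit.

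In Sec. II we isolate the leading logarithms of each mode and bound the orders of all the others. In Sec. III we sum the modes and obtain the main results, Eqs. (18)–(20). In Sec. IV we evaluate the first coefficients and compare with earlier work. To our knowledge, the members of these sequences beyond 6PN order were previously unknown for eccentric, inclined orbits, and those beyond 12PN order were unknown even for circular inclined orbits. All statements concern coefficients of the PN series at leading order in the mass ratio; convergence is not addressed. We set $G=c=1$.

## II. LOGARITHMS IN THE RADIATED MODES

Let a particle of mass $\mu$ follow a bound, nonresonant geodesic around a hole of mass $M$ and spin $S=qM^2$, with $0\le q<1$. Its energy, axial angular momentum and Carter constant are $E$, $L_z$ and $Q$. Its Boyer-Lindquist turning points are $r=p/(1\pm e)$. We define

$$
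L=(Q+L_z^2)^{1/2},\qquad \cos\iota=L_z/L,\qquad v=(M/p)^{1/2},\qquad X=1-e^2 . \tag{1}
$$

PN orders are counted from the quadrupole formula. Thus $\dot E$, $\dot L$ and $\dot\iota$ are measured in units of $\mu^2v^{10}/M^2$, $\mu^2v^7/M$ and $\mu v^8/M^2$. We assign the term $v^j\ln^kv$ the *weight* $j-6k$, and write $O_w$ for a series whose terms all have weight at least $w$.

A Teukolsky mode $(l,m,n_\theta,n_r)$ has frequency $\omega=m\Omega_\phi+n_\theta\Omega_\theta+n_r\Omega_r$, of either sign. Let $\mathcal N=\mathcal N^\infty+\mathcal N^H$ be its energy flux to infinity and into the horizon, divided by $\omega$. The averaged rates are [4,5]

$$
\begin{aligned}
\langle\dot E\rangle&=-\sum\omega\mathcal N,\qquad \langle\dot L_z\rangle=-\sum m\mathcal N,\\
\langle\dot Q\rangle&=2L_z\langle\cot^2\theta\rangle_\lambda\langle\dot L_z\rangle-2\mu\Upsilon_\theta\sum n_\theta\mathcal N-2q^2M^2E\langle\cos^2\theta\rangle_\lambda\langle\dot E\rangle .
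\end{aligned}\tag{2}
$$

Here $E$ includes the rest mass, and $\Upsilon_\theta$ and $\langle\cdot\rangle_\lambda$ are the polar frequency and the average in Mino time.

Apart from corrections of relative order $q^2v^4$, the last term can be dropped and the polar motion is that of a great circle. Then $\mu\Upsilon_\theta=L$ and $\langle\cot^2\theta\rangle_\lambda=L/|L_z|-1$. With $m'=n_\theta+m\,\mathrm{sgn}L_z$, Eqs. (2) become

$$
\langle\dot L\rangle=-\sum m'\mathcal N,\qquad
L\sin\iota\,\langle\dot\iota\rangle=\sum(m-m'\cos\iota)\,\mathcal N . \tag{3}
$$

The frequency is $\omega=m'\Omega_\theta+n_r\Omega_r+m\Omega_p$, where $\Omega_p=\Omega_\phi-\Omega_\theta\,\mathrm{sgn}L_z$ is the nodal precession rate. Polar orbits are included by continuity.

Logarithms of $v$ enter $\mathcal N$ through the solutions of the radial equation

$$
\Delta^2\frac{d}{dr}\Big(\frac1\Delta\frac{dR}{dr}\Big)+\Big[\frac{\mathcal K^2+4i(r-M)\mathcal K}{\Delta}-8i\omega r-\lambda\Big]R=0, \tag{4}
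$$

where $\Delta=r^2-2Mr+q^2M^2$ and $\mathcal K=(r^2+q^2M^2)\omega-mqM$. We trace them with a normal form. This is a version of the monodromy description of black hole perturbations [15].

Put $\xi=M/r$, $z=\omega r$ and $\epsilon=\xi z=M\omega$. On the orbit these are of orders $v^2$, $v$ and $v^3$. The eigenvalue $\lambda$ is a power series in $q\epsilon$. Equation (4) is therefore a first-order system in $\ln r$ whose matrix is a power series in $\xi$ and $z$, with eigenvalues $l+2$ and $1-l$ at $\xi=z=0$.

Now $r\partial_r(\xi^iz^j)=(j-i)\xi^iz^j$. A power-series change of basis thus removes, order by order, all monomials except those with $j=i$ on the diagonal and $j-i=\pm(2l+1)$ off it. The result is

$$
R=r^{l+2}\big(T_+w_++\xi^{2l+1}T_-w_-\big),\qquad
r\frac{dw}{dr}=\Gamma w,\qquad
\Gamma=\begin{pmatrix}\alpha&\gamma\epsilon^{2l+1}\\ \beta&-\alpha\end{pmatrix}. \tag{5}
$$

Here $T_\pm=1+\cdots$ are power series in $\xi$ and $z$, while $\alpha,\beta,\gamma$ are power series in $\epsilon$. The trace of $\Gamma$ vanishes because the Wronskian of Eq. (4) is proportional to $\Delta$.

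Both $\beta$ and $\gamma$ vanish at $\epsilon=0$, since otherwise the static or the flat-space solutions would contain logarithms. At $\omega=0$, the solution that grows as $r^{l+2}$ can be taken to be a polynomial times an imaginary power of $(r-r_+)/(r-r_-)$, where $r_\pm$ are the zeros of $\Delta$. It has no logarithm at large $r$. At $M=0$, the solutions are $e^{\pm iz}$ times Laurent polynomials.

The eigenvalues of $\Gamma$ are $\pm\delta$, where $l+\delta$ is the renormalized angular momentum [13]. It is known that $\delta$ begins at order $\epsilon^2$. For $l=2$ (Ref. [14], Eq. (24)),

$$
\delta=-\tfrac{214}{105}\epsilon^2+\tfrac23\,mq\,\epsilon^3+O(\epsilon^4), \tag{6}
$$

and the $\epsilon^4$ term has no part linear in $q$.

From $\delta^2=\alpha^2+\beta\gamma\epsilon^{2l+1}$ we get $\alpha=\delta+O(\epsilon^{2l+1})$, on the branch that continues the growing solution. Hence, if $\tau$ is a multiple of $\ln v$ plus a term of order unity,

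$$
e^{\Gamma\tau}=\cosh\delta\tau+\Gamma\,\frac{\sinh\delta\tau}{\delta}
=\begin{pmatrix}e^{\delta\tau}+O_9&O_{6l}\\ O_{-3}&e^{-\delta\tau}+O_9\end{pmatrix}. \tag{7}
$$

Next we impose the boundary conditions. The ingoing solution, normalized by its leading behavior at the horizon, is a power series in $\epsilon$ at fixed $\xi$. The outgoing solution, normalized to $z^{3+2i\epsilon}e^{iz}$, is a power series in $\epsilon$ at fixed $z$. These normalizations differ from the usual ones only by phases and by factors free of logarithms. Therefore

$$
w^{\rm in}\propto e^{-\Gamma\ln\xi}\binom{1}{d_1(\epsilon)},\qquad
w^{\rm up}\propto e^{\Gamma\ln z}\binom{\epsilon^{2l+1}d_2(\epsilon)}{1},
$$

with power series $d_1,d_2$. The unit entries express that the static ingoing solution grows at large $r$ and that the flat outgoing solution is singular at the origin.

We insert Eq. (7) and note that $\xi^{2l+1}$ has weight $4l+2$. For all $l\ge2$, the two solutions and their conserved Wronskian $W$ are then

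$$
R^{\rm in}\propto r^{l+2}\xi^{-\delta}(T_++O_7),\qquad
R^{\rm up}\propto r^{1-l}z^{-\delta}(T_-+O_2),\qquad
W\propto\epsilon^{-\delta}(1+O_9). \tag{8}
$$

The proportionality factors are free of logarithms.

The amplitudes at infinity and at the horizon come from applying the Teukolsky source operator to $R^{\rm in}/W$ and $R^{\rm up}/W$ and averaging along the geodesic. That operator contains no $\ln v$. The two amplitudes therefore carry the factors $z^\delta\propto v^\delta$ and $\xi^\delta\propto v^{2\delta}$. Since the horizon flux begins at order $v^5$, we conclude that

$$
\mathcal N^\infty=v^{2\delta}\hat{\mathcal N}^\infty+O_7,\qquad
\mathcal N^H=v^{4\delta}\hat{\mathcal N}^H+O_7, \tag{9}
$$

where the hatted quantities are power series in $v$ without logarithms. Modes with $m'+n_r=0$ have frequencies smaller by $v^2$. This only raises the weights of the remainders, and their flux to infinity is $O_{10}$.

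By Eq. (9), through order $v^6$ the hatted quantities are the ordinary PN mode fluxes with $\ln v$ omitted. We use three standard facts about them [16–18].

(i) The spin-independent part of $\hat{\mathcal N}^\infty$ has no term of order $v$, and its $v^3$ term is the quadrupole tail. Terms nonlinear in the spin begin at $v^4$.

(ii) Terms linear in the spin occur at orders $v^3$, $v^5$ and $v^6$. The $v^3$ term comes from the quadrupoles

$$
I_{ij}=\mu\,x^{\langle i}x^{j\rangle},\qquad
J_{ij}=\mu\,x^{\langle i}\big(\mathbf x\times\dot{\mathbf x}-\tfrac32\mathbf S/M\big)^{j\rangle}, \tag{10}
$$

evaluated on the orbit with its leading spin-orbit perturbation. Brackets on indices denote the symmetric trace-free part. The $v^6$ term is the tail correction, which multiplies the flux at frequency $\omega$ by $1+2\pi M|\omega|$. The nonlinear $S\times I_{ij}$ interaction of the same order alters only phases.

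(iii) The leading horizon flux is set by the Newtonian tide $\mathcal E_{ij}=-3\mu x^{\langle i}x^{j\rangle}/r^5$:

$$
\hat{\mathcal N}^H=-\tfrac{4}{45}M^5\,mq\big[1+\tfrac14(5m^2-8)q^2\big]\,|\mathcal E_{m\omega}|^2 . \tag{11}
$$

At linear order in $q$, its corrections begin at relative order $v^2$. The symbol $|\mathcal E_{m\omega}|^2$ is the squared tensor norm of the part of $\mathcal E_{ij}$ with azimuthal number $m$ and time dependence $e^{-i\omega t}$.

The use of spheroidal rather than spherical harmonics mixes $l=2$ with $l=3$ by an amount $q\epsilon$. Inversion symmetry allows this only between the mass quadrupole and current octupole, or the current quadrupole and mass octupole. It therefore enters the flux at order $qv^5$, and its tail at $qv^8$.

Finally, $\delta\ln v$ has spin-independent terms of weights $0,2,4,\dots$ and spin-linear terms of weights $3,5,7,\dots$. Multiplying the series in Eq. (9) gives

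$$
\mathcal N^\infty\simeq f(\omega,m)\Big[\tfrac15|I_{m\omega}|^2+\tfrac{16}{45}|J_{m\omega}|^2\Big],\qquad
f=\omega^5(1+2\pi M|\omega|)\,v^{2\delta}. \tag{12}
$$

The sign $\simeq$ means equality of all terms of weights 0 and 3, and of the spin-linear terms of weight 6. The horizon contributes to none of these.

## III. LEADING LOGARITHMIC EFFECT OF SPIN ON ECCENTRIC ORBITS

At the order needed in Eq. (12), the spin adds $2SL_z/r^3$ to the Kepler Hamiltonian, which is equivalent to the Lagrangian of Ref. [1]. Both $L$ and $L_z$ are conserved. The particle moves in a plane of inclination $\iota$, and that plane turns about the spin axis through an angle $\Phi(t)$ with $\dot\Phi=2S/r^3$. The mean of $\dot\Phi$ is $\Omega_p$.

From here on, lengths are in units of $p$ and times in units of $p/v$, except in explicit dimensional prefactors. On the Kepler ellipse, with true anomaly $\psi$, let

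$$
u=1/r=1+e\cos\psi,\qquad \zeta=re^{-i\psi}.
$$

Then $\dot\psi=u^2$, the mean motion is $\Omega=X^{3/2}$, and $\dot\Phi=2qv^3u^3$.

For a periodic function we write $b=\sum_nb_ne^{-in\Omega t}$, with $t=0$ at periastron. The coefficients of $r^2$, $\zeta^2$, $\zeta$ and $u^3$ are Hansen coefficients, up to powers of $X$. They are real and decay exponentially in $|n|$, so all sums below converge absolutely for $e<1$.

Define $F_N(\omega)=|\omega|^N\mathrm{sgn}\,\omega$. By Eq. (6), the required part of $f$ is

$$
f=(F_5+2\pi v^3F_6)\,e^{\eta\omega^2}\Big(1-\tfrac{35}{107}\,mq\,v^3\eta\,\omega^3\Big),\qquad
\eta=-\tfrac{428}{105}v^6\ln v . \tag{13}
$$

We first sum over $m$. We use a frame that precesses uniformly at the rate $\Omega_p$, with axis 3 normal to the mean orbital plane and the spin in the 1–3 plane. Let $K_1$ and $K_3$ be the Hermitian generators of rotations, acting on trace-free symmetric tensors of rank two. The number $m$ is an eigenvalue of $K=K_3\cos\iota+K_1\sin\iota$.

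Let $B$ be the Fourier component of either quadrupole at frequency $\omega_0=m'\Omega_\theta+n_r\Omega_r$ in this frame. Write $B=B_0+B_1$, where $K_3B_0=m'B_0$ and $B_1$ is linear in the spin. In the state $B_0$, the mean of $K_1$ is zero and that of $K_1^2$ is $(6-m'^2)/2$. To first order in the spin, the sum over $m$ in Eq. (3) is therefore

$$
\begin{aligned}
&\langle B|(K-m'\cos\iota)\,f(\omega_0+K\Omega_p,K)|B\rangle\\
&\qquad=\tfrac12(6-m'^2)\sin^2\!\iota\,\big(\Omega_p\partial_\omega f+\partial_mf\big)|B_0|^2+2f\sin\iota\,\mathrm{Re}\langle B_0|K_1|B_1\rangle .
\end{aligned}\tag{14}
$$

The spin-independent term cancels separately for each $(m',n_r)$. Corrections to the motion within the plane thus drop out, and we may put $\omega_0=\omega_n\equiv n\Omega$, with $n=m'+n_r$.

For the mass quadrupole, $B_0$ has amplitude $\mu r^2/\sqrt6$ for $m'=0$, amplitude $\mu\zeta^2/2$ for $m'=2$, and the conjugate of this for $m'=-2$. The nonuniform part of the precession gives

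$$
B_1(t)=-i(\Phi-\Omega_pt)\,KB_0(t).
$$

The $j$th Fourier coefficient of $-i(\Phi-\Omega_pt)$ is $\dot\Phi_j/(j\Omega)$ for $j\neq0$. For an amplitude $b$, the last term of Eq. (14) is then $\tfrac12(6-m'^2)\sin^2\iota$ times

$$
2f(\omega_n)\sum_{n'\ne n}\frac{\dot\Phi_{n-n'}\,b_nb_{n'}}{\omega_n-\omega_{n'}} .
$$

We sum over $n$ and symmetrize in $n$ and $n'$. This produces the divided difference

$$
f[\omega,\omega']=\frac{f(\omega)-f(\omega')}{\omega-\omega'},\qquad f[\omega,\omega]=f'(\omega).
$$

The term $\Omega_p\partial_\omega f$ supplies exactly the missing diagonal. The factors multiplying $b=r^2$ and $b=\zeta^2$ are $\tfrac15\cdot3\cdot\tfrac16$ and $\tfrac15\cdot2\cdot\tfrac14$, both equal to $\tfrac1{10}$. The mass quadrupole thus contributes to the sum in Eq. (3) the amount

$$
\frac{\mu^2\sin^2\iota}{10}\sum_{b=r^2,\,\zeta^2}\Big[\sum_{n,n'}f[\omega_n,\omega_{n'}]\,\dot\Phi_{n-n'}b_nb_{n'}+\sum_n\partial_mf(\omega_n)\,b_n^2\Big]. \tag{15}
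$$

For the current quadrupole, the precession and the $m$ dependence of $f$ first matter at weight 5. Only the explicit spin in Eq. (10) is needed. In the standard basis $|2,m'\rangle$, the Clebsch-Gordan coefficients give, for $m'=1$,

$$
B_0=\tfrac12\mu v\,\zeta_n|2,1\rangle,\qquad
B_1=\tfrac34\mu qv^2\sin\iota\;\zeta_n\big(|2,2\rangle-6^{-1/2}|2,0\rangle\big).
$$

We have omitted a multiple of $|2,1\rangle$ in $B_1$, which does not contribute. The matrix elements of $K_1$ from $|2,1\rangle$ to $|2,2\rangle$ and $|2,0\rangle$ are $1$ and $\sqrt6/2$. The terms with $m'=-1$ double the result. Including the factor $16/45$, the contribution is

$$
\tfrac4{15}\mu^2qv^3\sin^2\iota\sum_nf(\omega_n)\,\zeta_n^2 . \tag{16}
$$

To expand in $\eta$, define three functions of the eccentricity alone:

$$
\begin{aligned}
\mathcal B_N&=2X^{-3/2}\sum_{b=r^2,\,\zeta^2}\ \sum_{n,n'}F_N[\omega_n,\omega_{n'}]\,(u^3)_{n-n'}\,b_nb_{n'},\\
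\mathcal C_N&=X^{-3/2}\sum_{b=r^2,\,\zeta^2}\ \sum_n|\omega_n|^Nb_n^2,\qquad
\mathcal D_N=X^{-3/2}\sum_nF_N(\omega_n)\,\zeta_n^2 .
\end{aligned}\tag{17}
$$

Inserting Eq. (13) into Eqs. (15) and (16), and restoring units, we obtain

$$
\boxed{\;
\begin{aligned}
\langle\dot\iota\rangle^\infty&\simeq\frac{\mu q}{M^2}\,v^{11}X^{3/2}\sin\iota\sum_{k=0}^\infty\frac{\eta^k}{k!}\Big(\mathcal I_{2k+5,k}+2\pi v^3\,\mathcal I_{2k+6,k}\Big),\\
\mathcal I_{N,k}&=\tfrac1{10}\mathcal B_N+\tfrac4{15}\mathcal D_N-\tfrac{7k}{214}\,\mathcal C_{N+1}.
\end{aligned}\;}\tag{18}
$$

The omitted terms linear in $q$ have weight 5 or at least 7. Those nonlinear in $q$ have weight at least 4. The first sequence in Eq. (18) is therefore the complete coefficient of $v^{6k+3}\ln^kv$ for any $q$, and no higher power of the logarithm occurs at that order. The second is the complete spin-linear coefficient of $v^{6k+6}\ln^kv$.

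For the horizon we use Eqs. (9) and (11). Equation (11) already contains a factor $q$, so the orbit may be taken to be Keplerian, and $v^{4\delta}$ becomes $e^{2\eta\omega^2}$. The tide has the same tensor structure as $I_{ij}$, with $r^2$ replaced by $-3u^3$.

The sum over $m$ now also requires the mean of $(K-m'\cos\iota)K^3$ in the state $B_0$. This equals $3\sin^2\iota\,(4-3\cos^2\iota)$ for $m'=0$ and $\tfrac12\sin^2\iota\,(5+9\cos^2\iota)$ for $m'=\pm2$. Up to terms of weight at least 6, it follows that

$$
\boxed{\;
\begin{aligned}
\langle\dot\iota\rangle^H=-\frac25\frac{\mu q}{M^2}\,v^{13}X^{3/2}\sin\iota\sum_{k=0}^\infty\frac{(2\eta)^k}{k!}\Big[&\big(1+3q^2-\tfrac{15}4q^2\cos^2\iota\big)\mathcal H_k^{(0)}\\
&+\big(1+\tfrac98q^2+\tfrac{45}8q^2\cos^2\iota\big)\mathcal H_k^{(2)}\Big],
\end{aligned}\;}\tag{19}
$$

where

$$
\mathcal H_k^{(m')}=\frac1{2\pi}\int_0^{2\pi}\Big|\Big(u^2\frac d{d\psi}\Big)^k\big(u^3e^{-im'\psi}\big)\Big|^2\frac{d\psi}{u^2}.
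$$

The other two rates are simpler. In the sums for $\dot E$ and $\dot L$, the off-diagonal part of $K$ does not contribute at first order in the spin. We may replace $K$ by $m'\cos\iota$, which leaves an equatorial problem with spin $S\cos\iota$.

Put $\sigma=qv^3\cos\iota$. Fixing the turning points at $u=1\pm e$ gives

$$
\dot r^2=(2u-u^2-X)\big[1+2\sigma(X+2u)\big],\qquad L/\mu=1+\sigma(X-4).
$$

Thus $\dot\psi=u^2[1+\sigma(X+2u)]$. The azimuth advances at the rate $Lu^2/\mu+2\sigma u^3$, so it equals $(1-4\sigma)\psi$.

On this orbit let $\zeta=re^{-i(1-4\sigma)\psi}$ and $\hat\omega=i\,d/dt$. Define the time averages $[b]_N=\langle\bar b\,|\hat\omega|^Nb\rangle$ and $\{b\}_N=\langle\bar b\,F_N(\hat\omega)b\rangle$. Equations (12) and (13) then give, to first order in $\sigma$,

$$
\begin{aligned}
\langle\dot E\rangle&\simeq-\frac{\mu^2}{M^2}v^{10}\sum_k\frac{\eta^k}{k!}\big(\mathcal P_{2k+6,k}+2\pi v^3\mathcal P_{2k+7,k}\big),\\
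\langle\dot L\rangle&\simeq-\frac{\mu^2}{M}v^{7}\sum_k\frac{\eta^k}{k!}\big(\mathcal T_{2k+5,k}+2\pi v^3\mathcal T_{2k+6,k}\big),\\
\mathcal P_{N,k}&=\tfrac1{10}[\zeta^2]_N+\tfrac1{30}[r^2]_N-\sigma\big(\tfrac{7k}{107}\{\zeta^2\}_{N+1}+\tfrac8{15}[\zeta]_N\big),\\
\mathcal T_{N,k}&=\tfrac15\{\zeta^2\}_N-\sigma\big(\tfrac{14k}{107}[\zeta^2]_{N+1}+\tfrac8{15}\{\zeta\}_N\big).
\end{aligned}\tag{20}
$$

At $\sigma=0$ these are the sequences of Ref. [11]. The rates of $p$ and $e$ follow from Eqs. (18) and (20) by the chain rule.

## IV. EVALUATION OF THE COEFFICIENTS

We return to the Kepler ellipse. For odd $N=2s+1$, the sums in Eq. (17) reduce to finite expressions through the identity

$$
\frac{\omega^{2s+1}-\omega'^{\,2s+1}}{\omega-\omega'}=\sum_{j=0}^sc_{sj}(\omega-\omega')^{2j}(\omega\omega')^{s-j},\qquad
c_{sj}=\frac{2s+1}{2j+1}\binom{s+j}{2j}.
$$

Define

$$
G_j=|\hat\omega^jr^2|^2+|\hat\omega^j\zeta^2|^2,\qquad
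U_s=\sum_jc_{sj}\,\hat\omega^{2j}G_{s-j},\qquad
V_s=\mathrm{Re}\big[(\hat\omega^s\zeta)^*\,\hat\omega^{s+1}\zeta\big].
$$

With $\langle\cdot\rangle_\psi$ denoting the average over $\psi$, Parseval's theorem gives

$$
\mathcal B_{2s+1}=2\langle uU_s\rangle_\psi,\qquad
\mathcal C_{2s+2}=\langle u^{-2}G_{s+1}\rangle_\psi,\qquad
\mathcal D_{2s+1}=\langle u^{-2}V_s\rangle_\psi . \tag{21}
$$

For $b=r^2,\zeta,\zeta^2$, which have $m'=0,1,2$, write $\hat\omega^jb=e^{-im'\psi}[g_j(u)+i\dot r\,h_j(u)]$. The relations $\dot r^2=2u-u^2-X$ and $\ddot r=u^3-u^2$ imply

$$
\begin{aligned}
g_{j+1}&=u^2\big[m'g_j+(1-u)h_j+\dot r^2h_j'\big],\qquad h_{j+1}=u^2\big(m'h_j-g_j'\big),\\
\hat\omega^2u^n&=n\big[(n+2)u^{n+4}-(2n+3)u^{n+3}+(n+1)Xu^{n+2}\big].
\end{aligned}\tag{22}
$$

These recursions yield

$$
\begin{aligned}
G_0&=2u^{-4},\qquad G_1=16u^{-1}-4-8Xu^{-2},\\
G_2&=16u^3+8u^2-16Xu+8X^2,\qquad G_3=56u^6+16u^5-8Xu^4,\\
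G_4&=-264u^{10}+880u^9+(200-432X)u^8-160Xu^7+32X^2u^6,\\
G_5&=5400u^{14}-25200u^{13}+(32000+9720X)u^{12}+(6400-28800X)u^{11}\\
&\quad+(6336X^2-7040X)u^{10}+2496X^2u^9-288X^3u^8,\\[4pt]
U_2&=40u^3+80u^2-48Xu+8X^2,\\
U_3&=2280u^7-2240u^6+(1344X-2464)u^5+1848Xu^4-320X^2u^3,\\
U_4&=309960u^{11}-809424u^{10}+(283360+378000X)u^9+(261800-307440X)u^8\\
&\quad+(77760X^2-269280X)u^7+85632X^2u^6-8064X^3u^5,\\[4pt]
V_2&=u^6,\qquad V_3=-3u^{10}+10u^9-6Xu^8,\\
V_4&=45u^{14}-210u^{13}+(280+90X)u^{12}-276Xu^{11}+72X^2u^{10}.
\end{aligned}
$$

For $j\ge2$ all $g_j$ and $h_j$ are polynomials in $u$, and for $j\ge3$ they are divisible by $u^2$. Hence, for every $s\ge2$, the integrands in Eq. (21) are polynomials in $u$ and $X$. Since

$$
\langle u^n\rangle_\psi=\sum_j\binom n{2j}\binom{2j}{j}\Big(\frac e2\Big)^{2j},
$$

every $\mathcal I_{2k+5,k}$ is a polynomial in $e^2$. The first three are

$$
\begin{aligned}
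\mathcal I_{5,0}&=\frac{244}{15}+\frac{252}5e^2+\frac{19}2e^4,\\
107\,\mathcal I_{7,1}&=\frac{130796}{15}+110566\,e^2+\frac{373659}2e^4+\frac{669791}{12}e^6+\frac{24861}{16}e^8,\\
107\,\mathcal I_{9,2}&=\frac{632492}{15}+1450880\,e^2+\frac{83964533}{10}e^4+\frac{66405234}5e^6\\
&\quad+\frac{200439281}{32}e^8+\frac{29955583}{40}e^{10}+\frac{2628339}{256}e^{12}.
\end{aligned}\tag{23}
$$

They give the 1.5PN term, the 4.5PN logarithm and the 7.5PN squared logarithm. The last lies beyond the existing series for generic orbits.

For even $N$, Eq. (17) remains a convergent double sum. For any $N\ge5$, inserting the small-$e$ expansions of the Hansen coefficients gives

$$
\begin{aligned}
\mathcal B_N&=N2^N+2e^2\Big[11N+3+\big(\tfrac N3+3\big)3^N-\big(\tfrac34N^2-\tfrac14N+12\big)2^N\Big]+O(e^4),\\
\mathcal C_N&=2^N+e^2\big[11+3^N-(3N-1)2^{N-1}\big]+O(e^4),\\
\mathcal D_N&=1+e^2\big[2^{N-2}-\tfrac12(3N-5)\big]+O(e^4).
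\end{aligned}\tag{24}
$$

For odd $N$ these agree with Eq. (21), which checks the algebra leading to Eq. (23). Carrying the case $N=6$ one order further gives

$$
\mathcal I_{6,0}=\frac{116}3+\frac{796}3e^2+\frac{21947}{120}e^4+O(e^6). \tag{25}
$$

The $k=0$ members reproduce known results.

- The polynomial $\mathcal I_{5,0}$ is exactly the inclination rate of Ref. [1], once the terms that depend on the periastron angle are averaged. The eccentricity used there differs from ours only by PN corrections, which do not affect this comparison.
- For a polar orbit $\langle\dot L_z\rangle=-L\langle\dot\iota\rangle$. Equation (25) then reproduces the $\pi qv^6$ term in Eq. (33) of Ref. [5] through $e^4$.
- With $\mathcal H_0^{(0)}=\mathcal H_0^{(2)}=1+3e^2+\tfrac38e^4$, Eq. (19) agrees with the leading terms of Eqs. (37) and (38) of Ref. [5] for all $q$, $e$ and $\iota$.
- Through $e^2$, Eq. (20) gives the relative spin terms $-\sigma(\tfrac{73}{12}+\tfrac{823}{24}e^2)$ in $\dot E$ and $-\sigma(\tfrac{61}{12}+\tfrac{119}8e^2)$ in $\dot L$, again as in Ref. [5].

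We have not compared the members with $k\ge1$ against the electronic tables accompanying Refs. [6–8].

Two consequences concern the direction of the drift, since $\eta>0$ for $v<1$. First, all coefficients in Eq. (23) are positive. The 4.5PN and 7.5PN leading logarithms therefore reinforce the tendency toward antialignment found by Ryan, at every eccentricity. For circular orbits this holds for all $k$, because Eq. (24) gives

$$
\mathcal I_{2k+5,k}\big|_{e=0}=4^k\Big(16+\frac{2304}{535}k\Big)+\frac4{15}.
$$

Second, both spin factors in Eq. (19) are positive for $q<1$, and the $\mathcal H_k^{(m')}$ are integrals of squares. Every term of the horizon sequence thus acts toward alignment, whatever the eccentricity, inclination and spin.

Equation (9) also shows what is needed to go further. The sequence of weight 4 requires the multipoles at second order in the spin. The weight-5 sequence at infinity requires their next-to-leading spin-orbit corrections, together with the exponent $\delta$ for $l=3$. Neither needs any new information about the logarithms of the radial functions.
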